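\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Nonminimal Einstein-Maxwell theory:\\
Electric wormholes joining two asymptotically flat regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-parameter nonminimal Einstein-Maxwell model is known to
admit an electric wormhole with one flat end, one de Sitter end, and
a horizon. We prove that, for an explicit open cone of coupling
constants, the model admits a continuum of static spherically
symmetric electric wormholes with two asymptotically flat ends. They
are analytic, geodesically complete, free of horizons and of positive
mass, and the Maxwell field is their only source. On explicit parts of
the cone, every throat radius in a stated interval and every charge
below a stated bound is realized. A complementary theorem excludes two
flat ends for a large class of couplings, including those of the
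earlier solution.
\end{abstract}
\maketitle

\section{Introduction}

In Wheeler's picture of charge without charge \cite{Wheeler}, electric
flux enters one mouth of a wormhole and leaves through the other.
Distant observers then see two opposite charges, although no charged
matter is present. If the bridge is also to be traversable
\cite{MorTho}, it must be free of horizons and must defocus light rays
at its throat. In general relativity the Maxwell field cannot do this
by itself. Charged wormholes are therefore usually given a second
source, such as a phantom scalar field (see, e.g.,
\cite{HuangYang,Jusufi}).

An alternative is to couple the gauge field to the curvature. The
parity-even couplings linear in the curvature and quadratic in the
Maxwell tensor form a family with three constants $q_1,q_2,q_3$
\cite{BL05}. It contains the models of Prasanna \cite{Prasanna},
Horndeski \cite{Horndeski}, and Drummond and Hathrell \cite{Drum}. In
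its Yang-Mills version, Balakin, Sushkov and Zayats found a magnetic
wormhole with two flat ends \cite{BaSuZa}. The electric problem is
harder, because the field strength depends on the curvature. The
integrable electric models of \cite{BBL08} gave no traversable
wormhole. Balakin, Lemos and Zayats \cite{BLZ} then obtained one for
$(q_1,q_2,q_3)=(-q,3q,0)$ and $1.072<4q/\kappa Q^2<39.380$, where $Q$
is the charge and the bounds are numerical. Its second end is de
Sitter. It has a horizon, and the electric field on that side tends to
a nonzero constant.

Later work has mostly changed the theory. Sert \cite{Sert} obtained
wormholes by adding a fluid and reconstructing a nonlinear function of
$R$ multiplying $F_{ik}F^{ik}$. Barton et al.\ \cite{Barton} found
symmetric wormholes numerically in a vector-Gauss-Bonnet theory, which
is not gauge invariant, and they need a thin shell at the throat.
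Kanai, Maeda and Yoshida \cite{KMY} showed that higher-derivative
terms, treated perturbatively, cannot turn the near-horizon
Reissner-Nordstr\"om geometry into a traversable wormhole. To our
knowledge, no electric wormhole with two flat ends has been obtained in
the three-parameter model itself.

Here we prove that such wormholes exist whenever
\begin{equation}\label{cone}
q_1+q_2+q_3<0\,,\qquad q_2+q_3<0\,,\qquad 3q_1+q_2>\max(q_3,0)\,.
\end{equation}
No additional matter, shell or cosmological constant is used, and no
relation between the three constants is imposed. We also prove that
the couplings of \cite{BLZ} can never give two flat ends. The
solutions are obtained by a shooting argument and are not given in
closed form. Shooting arguments are familiar from Einstein-Yang-Mills
theory \cite{SWYM}, and Sobak \cite{Sobak} used one for wormholes with
a phantom field. What makes the method work here is a pair of
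monotonic quantities built from a Komar-type identity.

The plan is the following. Section \ref{sec:model} derives the key
equations and the nonexistence result. Section \ref{sec:field} sorts
the solutions that start at a throat into three types, and shows that
one type is asymptotically flat. Section \ref{sec:sing} studies the
singular type. Section \ref{sec:wh} proves that the wormholes exist and
describes them. We conclude in Section \ref{sec:concl}.

\section{The nonminimal Einstein-Maxwell model}\label{sec:model}

\subsection{Master equations}

We use the action and conventions of \cite{BLZ},
\begin{gather}
S=\int d^4x\sqrt{-g}\left[\frac{R}{\kappa}+\frac12F_{ik}F^{ik}
+\frac12\chi^{ikmn}F_{ik}F_{mn}\right],\label{act}\\
\chi^{ikmn}=\frac{q_1}{2}R\,(g^{im}g^{kn}-g^{in}g^{km})
+\frac{q_2}{2}(R^{im}g^{kn}-R^{in}g^{km}+R^{kn}g^{im}-R^{km}g^{in})
+q_3R^{ikmn}.\nonumber
\end{gather}
The signature is $(+,-,-,-)$, and de Sitter space has $R<0$. The
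Maxwell equations are $\nabla_k(F^{ik}+\chi^{ikmn}F_{mn})=0$. Three
combinations of the couplings will recur:
\begin{equation}
\alpha=q_1+q_2+q_3\,,\qquad \beta=2q_1+q_2\,,\qquad \lambda=3q_1+q_2\,.
\end{equation}

\subsection{Static spherically symmetric electric fields}

We choose the radial coordinate so that
\begin{equation}\label{metric}
ds^2=N\,dt^2-\frac{dr^2}{N}-Y^2(d\theta^2+\sin^2\theta\,d\varphi^2)\,,
\end{equation}
and denote $d/dr$ by a prime. The independent curvature components are
\begin{equation}\label{curv}
{R^{tr}}_{tr}=\frac{N''}{2}\,,\quad
{R^{t\theta}}_{t\theta}=\frac{N'Y'}{2Y}\,,\quad
{R^{r\theta}}_{r\theta}=\frac{2NY''+N'Y'}{2Y}\,,\quad
{R^{\theta\varphi}}_{\theta\varphi}=\frac{NY'^2-1}{Y^2}\,.
\end{equation}
For a radial field with $E^2=-\frac12F_{ik}F^{ik}$, the Maxwell
equations integrate to $\varepsilon EY^2=Q$, where
\begin{equation}
\varepsilon=1+2{\chi^{tr}}_{tr}
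=1+\alpha N''+2\beta\,\frac{(NY')'}{Y}+2q_1\frac{NY'^2-1}{Y^2}\,.
\end{equation}
The signs of $E$ and $Q$ can be reversed together, so we take $E$ and
$Q$ positive in the construction below. Put
\begin{equation}
u=\kappa E^2\,,\qquad \cQ=\sqrt\kappa\,Q\,,\qquad A=1-\alpha u\,,\qquad
\Phi=AY^2\,.
\end{equation}

To obtain the field equations, replace $dr$ by $\ell(r)\,dr$ in
(\ref{metric}) and insert the ansatz in (\ref{act}). Up to a constant
factor, the Lagrangian is $\frac12\ell Y^2(u\varepsilon-R)$. The
electric potential is cyclic. We eliminate it by subtracting
$\kappa Q\ell E$ and treating $E$ as an independent variable. After an
integration by parts the Lagrangian is $T/\ell+\ell V$, with
\begin{equation}\label{TV}
T=\tfrac12\Phi'N'+NY'\left[(A+q_3u)Y'-\beta Yu'\right],\qquad
V=1-q_1u+\tfrac12uY^2-\cQ\sqrt u\,.
\end{equation}
Varying $N$, $Y$, $E$ and $\ell$, and then setting $\ell=1$, gives
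\begin{gather}
\Phi''=2Y'\left[(A+q_3u)Y'-\beta Yu'\right],\label{eN}\\
AYN''+2\left[(A+q_3u)NY'\right]'-\beta Y(Nu')'=uY\,,\label{eY}\\
Y^2\varepsilon=\cQ/\sqrt u\,,\label{eE}\\
T=V\,.\label{eC}
\end{gather}
Equations (\ref{eN}), (\ref{eE}) and (\ref{eC}) reproduce Eqs.~(20),
(16) and (22) of \cite{BLZ} in the gauge $\sigma=1$. Equation
(\ref{eY}) is the angular Einstein equation. The quantity $T-V$ is the
conserved energy of (\ref{eN})--(\ref{eE}), so it is enough to impose
(\ref{eC}) at one point.

\subsection{Key equations}

Equations (\ref{eN}) and (\ref{eC}) give
\begin{equation}\label{J}
J'=2V\,,\qquad J\equiv N\Phi'\,.
\end{equation}
Multiply (\ref{eY}) by $Y$, add twice (\ref{eC}), and subtract
(\ref{J}). The result is a Komar-type identity,
\begin{equation}\label{K}
K'=uY^2\,,\qquad K\equiv\Phi N'+2q_3uNYY'+(q_3-q_1)Y^2Nu'\,.
\end{equation}

For $\alpha\neq0$ define
\begin{equation}
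k_0=1-\frac{2\beta}{\alpha}=\frac{q_3-\lambda}{\alpha}\,,\qquad
k(u)=k_0A+q_3u=k_0+\lambda u\,.
\end{equation}
Substituting $\alpha Yu'=2AY'-\Phi'/Y$ in (\ref{eN}) gives
\begin{equation}\label{null}
\left(Y^{k_0-1}\Phi'\right)'=2k\,Y^{k_0-1}Y'^2\,.
\end{equation}
In the variables $(N,\Phi,Y)$, the Hessian of $T$ with respect to the
derivatives has determinant $-Nk/2$. Thus (\ref{eN})--(\ref{eE}) form
a regular analytic second-order system wherever $N,Y,u>0$ and
$k\neq0$.

Finally, take $\alpha Y$ times (\ref{eY}) minus $A$ times (\ref{eE}).
This removes $N''$. Removing $(NY')'$ by means of (\ref{J}), we obtain
the equation for the electric field,
\begin{equation}\label{U}
\frac{\alpha^2k}{A}\,(Y^2Nu')'=\Sigma\equiv
Y^2-\frac{A\cQ}{\sqrt u}+2q_1(V-A)
-\frac{2q_3}{A}\left[V-NY'(AY)'\right].
\end{equation}
In the model of \cite{BLZ} one has $k\equiv0$, and $\Sigma=0$ is the
cubic equation studied there.

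\subsection{Models that do not allow two flat ends}\label{sec:nogo}

Consider a smooth solution on $-\infty<r<\infty$, with $N,Y>0$ and two
flat ends. Mirror symmetry is not assumed. All we require at the ends
is that $u\to0$, that $Yu'\to0$, and that $Y'$ tend to a negative
constant at $-\infty$ and to a positive constant at $+\infty$. Then
both $Y'$ and $\Phi'$ pass from negative to positive values.

If $\alpha=0$, Eq.~(\ref{eN}) reads $YY''=(q_3uY'-\beta Yu')Y'$. This
is linear and homogeneous in $Y'$, so $Y'$ cannot change sign. If
$\alpha\ne0$ and $k\le0$ along the solution, then $Y^{k_0-1}\Phi'$ is
nonincreasing by (\ref{null}), which is again impossible. Hence
\emph{there is no electric wormhole with two flat ends if}
\begin{equation}\label{nogo}
\alpha=0\,,\qquad\text{or}\qquad
\lambda\le0\ \text{ and }\ \alpha(q_3-\lambda)\le0\,.
\end{equation}
The first case covers Horndeski's model, $q_1=q_3=-q_2/2$, and the
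models of \cite{BBL08} mentioned above. The second covers the model of
\cite{BLZ} for either sign of $q$. It also covers the
Drummond-Hathrell couplings $(-5q,13q,-2q)$ with $q>0$.

\subsection{Dimensionless quantities and throat data}\label{sec:data}

From now on we assume either (\ref{cone}) or the boundary case
\begin{equation}\label{face}
\alpha<0\,,\qquad q_1\ge0\,,\qquad \lambda=0>q_3\,.
\end{equation}
We measure lengths in units of $\sqrt{|\alpha|}$, so that $\alpha=-1$.
Then
\begin{equation}\label{units}
A=1+u\,,\qquad q_1>-1\,,\qquad k\ge k_0>0\,,\qquad
1+k_0=2(q_1-q_3)\,.
\end{equation}

At $r=0$ we prescribe
\begin{equation}\label{data}
N=1\,,\quad Y=Y_0>0\,,\quad u=u_0>0\,,\quad N'=Y'=u'=0\,.
\end{equation}
By uniqueness, the solution is even in $r$. The constraint (\ref{eC})
becomes $V(0)=0$. It fixes the charge and the value of $\Sigma$ at
$r=0$:
\begin{equation}\label{Q0}
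\cQ=\frac{1+u_0(\frac12Y_0^2-q_1)}{\sqrt{u_0}}\,,\qquad
\Sigma_0=\frac12Y_0^2(1-u_0)-\frac{(1+u_0)(1+q_1u_0)}{u_0}\,.
\end{equation}
We call $(u_0,Y_0)$ \emph{admissible} if $\cQ>0$ and $\Sigma_0<0$. For
such data (\ref{U}) gives $u''(0)<0$. Equation (\ref{eN}) gives
$\Phi''(0)=0$, and therefore $Y''(0)>0$. So the sphere $r=0$ is a
throat.

Let $[0,r_*)$ be the maximal interval on which the solution exists
with $N,Y,u>0$. By (\ref{null}) and (\ref{K}),
\begin{equation}\label{pos}
\Phi'>0\,,\qquad K>0\qquad\text{for }0<r<r_*\,.
\end{equation}

\section{Electric field: The three types of solutions}\label{sec:field}

\subsection{Monotonic quantities}

By (\ref{pos}) we may use $x=\ln\rho$, with $\rho=\sqrt\Phi$, as the
independent variable. A dot denotes $d/dx$. Define
\begin{gather}
w=\ln A\,,\qquad z=-\tfrac12\dot w\,,\qquad b=\frac{q_3u}{A}\,,\qquad
c=\frac kA=k_0+b\,,\qquad G=A^{q_1}e^{-b}\,,\nonumber\\
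n=N\rho'^2\,,\qquad P=Gn\,,\qquad W=GK\rho'/\rho\,.
\end{gather}
The quantities $c$, $P$ and $W$ are positive, and $|b|\le|q_3|$. The
definitions and (\ref{units}) give
\begin{equation}\label{rel}
\frac{Y'}{Y}=(1+z)\frac{\rho'}{\rho}\,,\quad Jz=-Y^2Nu'\,,\quad
NY'(AY)'=n(1-z^2)\,,\quad \frac{\dot G}{G}=-(1+k_0+2b)z\,.
\end{equation}
Equation (\ref{null}) becomes
$\rho\rho''/\rho'^2=cz^2+(1+k_0+2b)z+b$, that is,
\begin{equation}\label{h}
\frac{d}{dx}\ln(G\rho')=cz^2+b\,.
\end{equation}

By (\ref{eN}), the constraint is $V=\frac12N\Phi''+\frac12\Phi'N'$. The
first term equals $n(1+\rho\rho''/\rho'^2)$. By the definition of $K$,
the second equals $K\rho'/\rho-n[2b(1+z)+(1+k_0)z]$. Adding them, we
find
\begin{equation}\label{con}
GV=W+P\,(1-b+cz^2)\,.
\end{equation}
Now write $W=K\,G\rho'/\rho$ and $P=J\,G\rho'/(2\rho)$, and
differentiate using (\ref{J}), (\ref{K}) and (\ref{h}). With
(\ref{con}) this gives
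\begin{align}
\dot W&=GuY^2+W(cz^2+b-1)\,,\label{Wdot}\\
\dot P&=GV+P(cz^2+b-1)=W+2cz^2P\,.\label{Pdot}
\end{align}
Thus $P$ increases. So does $H=W+C_0P$, where $C_0=1+|q_3|$, because
\begin{equation}\label{Hdot}
\dot H\ge GuY^2+cz^2H\,.
\end{equation}
In the same variables, Eq.~(\ref{U}) reads
\begin{equation}\label{weq}
c\,(n\ddot w+V\dot w)=\Sigma
=Y^2-\frac{A\cQ}{\sqrt u}+2q_1(V-A)-\frac{2q_3}{A}\left[V-n(1-z^2)\right].
\end{equation}

\subsection{Classification}\label{sec:class}

We call a solution \emph{singular} if $r_*$ is finite and, as
$r\to r_*$, we have $u\to0$, while $N$ and $Y$ have positive limits and
$N',Y',u'$ stay bounded. By (\ref{eE}) the curvature then diverges. At
such an end point $G\to1$, $V\to1$ and $b\to0$, so (\ref{con}) gives
$\limsup(W+P)\le1$. By monotonicity,
\begin{equation}\label{singbound}
P\le1\,,\qquad H\le C_0\qquad\text{along a singular solution.}
\end{equation}
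We call a solution \emph{overshooting} if $P>1$ somewhere. By
(\ref{singbound}) these two types are disjoint. A solution of neither
type will be called \emph{Coulombian}. The name is justified in the
next subsection.

We first show that \emph{a solution on which $P$ and $x$ are bounded is
singular}. Below, $C$ denotes positive constants that may change from
line to line. Suppose that $P$ is bounded, and fix a point $x_1$ with
$r>0$. Since $P\ge P(x_1)>0$ beyond it, (\ref{Pdot}) gives
\begin{equation}\label{int}
\int_{x_1}W\,dx<\infty\,,\qquad\int_{x_1}cz^2\,dx<\infty\,.
\end{equation}
It follows that
\begin{equation}\label{ubound}
u\text{ is bounded on bounded intervals of }x\,,\qquad
G\ge C^{-1}e^{-C\sqrt{x-x_1}}\,.
\end{equation}
Indeed, if $\lambda>0$, then $c\ge\min(k_0,\lambda)$, and the
Cauchy-Schwarz inequality gives $0\le w\le w(x_1)+C\sqrt{x-x_1}$. In
the case (\ref{face}) we have $b<0$ and $q_1\ge0$, so $G\ge1$. Also
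$V>0$ by (\ref{con}), and hence $\cQ\sqrt u<1+\Phi/2$.

Now let $x$ be bounded as well. Then $c$ is bounded away from zero, so
$z$ is square integrable and $u$ has a finite limit. By (\ref{h}),
$\rho'$ has a finite positive limit, and so $r_*<\infty$. The functions
$Y=\rho/\sqrt A$ and $N=P/(G\rho'^2)$ have positive limits. Equation
(\ref{con}) bounds $z$, and hence $Y'$ and $u'$. Equation (\ref{K})
bounds $K$, and hence $N'$. If the limit of $u$ were positive, the
solution could be continued past $r_*$. So the limit is zero, and the
solution is singular.

In particular, a Coulombian solution has $P\le1$ and $x\to\infty$.

\subsection{Asymptotic behavior of the Coulombian solutions}
\label{sec:asym}

\subsubsection{Decay of the field}

By (\ref{int}), $\liminf W=0$. Since $H$ increases and $P\le1$, we get
$H\le C_0$. Then (\ref{Hdot}) shows that $GuY^2=G\Phi u/A$ is
integrable in $x$. By (\ref{ubound}), $G\Phi$ is bounded away from
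zero, so $u/A=1-A^{-1}$ is integrable. It is also uniformly continuous,
because
\[
\left|\frac{d}{dx}A^{-1/2}\right|=A^{-1/2}|z|\le(c/k_0)^{1/2}|z|
\]
and the right-hand side is square integrable. Therefore $u\to0$.

Consequently $G=1+O(u)$ and $c\to k_0$. The functions $W$, $z^2$,
$uY^2$, $u$, $b$ and $\sqrt u\le uY^2+Y^{-2}$ are all integrable. By
(\ref{con}), so is $1-P$, and hence $P\to1$ and $n\to1$. By (\ref{h}),
$\rho'$ has a finite positive limit, so $r_*=\infty$.

The rescaling $(t,r,N)\to(t/\mu,\mu r,\mu^2N)$, with $\mu$ constant,
changes neither the geometry nor $P$, $W$ and $z$. We use it to trade
the condition $N(0)=1$ for $\rho'\to1$. Then $N\to1$.

\subsubsection{The Coulomb law}

For large $x$ we have $0<V\le C(1+u\Phi)$, and (\ref{con}) gives
$z^2\le C(1+u\Phi)$. Hence the estimate
\begin{equation}\label{Sj}
\Sigma=\Phi-\frac{\cQ}{\sqrt u}+O(u\Phi)+O(\rho^{2-j})
\end{equation}
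holds with $j=2$. We shall show that it implies
\begin{equation}\label{wj}
w=\cQ^2\rho^{-4}\left[1+O(\rho^{-j})\right],
\end{equation}
first for $j=2$ and then for $j=3$.

Take the barriers $w_\pm=\cQ^2\rho^{-4}(1\pm L\rho^{-j})$, with $L$
constant, and recall that $w=u[1+O(u)]$. For large $x$,
\[
\pm\left(\Phi-\cQ/\sqrt u\right)\ge\tfrac13L\rho^{2-j}
\qquad\text{wherever }\pm(w-w_\pm)\ge0\,.
\]
If $u\le\rho^{-3}$, the error $O(u\Phi)$ in (\ref{Sj}) is
$O(\rho^{-1})$. If $u\ge\rho^{-3}$, this error is $o(\Phi)$, while
$\Phi-\cQ/\sqrt u\ge\Phi/2$. Moreover,
$n\ddot w_\pm+V\dot w_\pm=O(\rho^{-2})$. Choose $L$ large. Then
(\ref{weq}) shows that, for large $x$, each of the functions
$d=\pm(w-w_\pm)$ satisfies
\begin{equation}\label{bar}
n\ddot d+V\dot d\ge\rho^{2-j}\qquad\text{wherever }d\ge0\,.
\end{equation}
So $d$ has no positive local maximum at large $x$, and $d\to0$. It
follows that either $d\le0$ for all large $x$, or $d>0$ and
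$\dot d\le0$ on a half-line. In the latter case
$\ddot d\ge\rho^{2-j}/2$ for large $x$. For $j=2$ this is impossible,
which proves (\ref{wj}) with $j=2$.

Now $z$ is bounded, $V=1+O(\rho^{-2})$ and $\Sigma=O(1)$, so
$\ddot w=O(1)$. Apply Taylor's formula with step $\rho^{-3}$ to
$w-\cQ^2\rho^{-4}=O(\rho^{-6})$. This gives $z=O(\rho^{-3})$. Then
(\ref{h}) gives $\rho'=1+O(\rho^{-4})$, and (\ref{K}) shows that $K$
converges. Thus $W=O(\rho^{-1})$, and $n=1+O(\rho^{-1})$ by
(\ref{con}).

These bounds give (\ref{Sj}) with $j=3$. For $j=3$, the half-line
alternative would yield $d\ge1/(2\rho)$ after two integrations. That
contradicts $d=O(\rho^{-4})$. So (\ref{wj}) holds with $j=3$, and
$\Sigma=O(\rho^{-1})$.

\subsubsection{The metric}

We now have $V=1-\cQ^2/(2\rho^2)+O(\rho^{-4})$ and
$Y=\rho\,[1+O(\rho^{-4})]$. Integrating (\ref{J}) and using
$N=J/(2\rho\rho')$, we obtain
\begin{equation}\label{RN}
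N=1-\frac{2M}{Y}+\frac{\kappa Q^2}{2Y^2}+O(Y^{-4})\,,\qquad
Y=r+{\rm const}+O(r^{-3})\,,\qquad
E=\frac{Q}{Y^2}+O(Y^{-5})\,,
\end{equation}
where $M$ is an integration constant.

The derivatives are controlled as follows. From (\ref{rel}),
$Y'=1+O(Y^{-3})$ and $u'=O(Y^{-4})$. Equations (\ref{K}), (\ref{U}),
(\ref{eN}) and (\ref{eY}) then give, in turn, $N'=O(Y^{-2})$,
$u''=O(Y^{-3})$, $Y''=O(Y^{-2})$ and $N''=O(Y^{-3})$. Hence all the
components (\ref{curv}) are $O(Y^{-3})$.

Thus \emph{every Coulombian solution exists for all $r$, has $N>0$, and
is asymptotically Reissner-Nordstr\"om}. Since it is even in $r$, it is
a wormhole with two flat ends. It remains to show that Coulombian
solutions exist.

\section{Singular solutions}\label{sec:sing}

\subsection{Persistence under small changes of the data}\label{sec:open}

The only term of the field equations that is not analytic at $u=0$ is
$\cQ/\sqrt u$. Put $v=\sqrt u$ and $dr=v\,d\xi$. The first-order system
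for $(N,N',Y,Y',v,u')$ as functions of $\xi$ is then analytic across
$v=0$, with $dv/d\xi=u'/2$. Near the end of a singular solution,
(\ref{U}) gives
\[
\frac{d^2v}{d\xi^2}=-\frac{\cQ}{2k_0Y^2N}+O(v)\,,
\]
which is negative and bounded away from zero. The positive concave
function $v$ therefore reaches zero at a finite $\xi$, with
$dv/d\xi<0$. A transversal crossing survives small changes of the data
and of $\cQ$. So \emph{the admissible data with singular solutions form
an open set}.

The data with overshooting solutions also form an open set, since $P>1$
is a strict inequality at a finite value of $r$.

\subsection{Data whose solutions are not singular}

The inequality between the arithmetic and geometric means, applied to
(\ref{Hdot}), gives
\[
\frac{d\sqrt H}{dx}\ge\frac12\,|\dot w|\left(\frac{\Phi_0\,cGu}{A}\right)^{1/2},
\qquad\Phi_0=(1+u_0)Y_0^2\,.
\]
On a singular solution $u$ takes every value between $u_0$ and $0$, and
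$H\le C_0$. Therefore
\begin{equation}\label{crit}
\sqrt{\Phi_0}\int_0^{u_0}\left(\frac{cGu}{A^3}\right)^{1/2}du\le2\sqrt{C_0}\,.
\end{equation}
The integrand is a positive function of $u$ alone. Hence \emph{if
$\Phi_0\to\infty$ with $u_0$ bounded away from zero, the solution is
eventually not singular}.

\subsection{Data whose solutions are singular}\label{sec:small}

We show that admissible data eventually give singular solutions in each
of the following limits:
\begin{enumerate}
\item[(a)] $u_0\to0$, with $Y_0$ in a compact subset of $(0,\infty)$;
\item[(b)] $Y_0\to0$, with $\cQ$ fixed, provided that $q_3\ge0$.
\end{enumerate}

Given $\Phi_1>\Phi_0$, let $I$ be the maximal initial interval on which
$u\le u_0$ and $\Phi<\Phi_1$. It is nontrivial, because $u''(0)<0$.
Suppose that on $I$ we have $V\le2$, that $1-b$ is bounded away from
zero, and that $\Sigma/c\le-\eta<0$. By (\ref{rel}), (\ref{U}) and
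(\ref{J}),
\[
(Jz)'\ge\eta\,,\qquad J'\le4\,.
\]
Both $Jz$ and $J$ vanish at $r=0$, so $z\ge\eta/4$. Thus $u$ strictly
decreases, with $\dot w\le-\eta/2$. Since $w>0$, it follows that
$\Phi\le\Phi_0(1+u_0)^{4/\eta}$ on $I$. If
\begin{equation}\label{small}
\Phi_0(1+u_0)^{4/\eta}<\Phi_1\,,
\end{equation}
then $I$ is the whole interval of existence. In that case $x$ is
bounded, and so is $P\le GV/(1-b)$. By Sec.~\ref{sec:class}, the
solution is singular.

In case (a), take $\Phi_1=2\Phi_0$. For small $u_0$ we have $V\le2$ and
$|b|\le1/2$ on $I$, and (\ref{con}) bounds $n$ and $nz^2$. So
$\Sigma\le C-\cQ/\sqrt{u_0}$. Since $\cQ\sqrt{u_0}\to1$, we may take
$\eta\to\infty$, and (\ref{small}) holds.

In case (b), (\ref{units}) gives $q_1>q_3\ge0$. By (\ref{Q0}), $u_0$
tends to the positive root $u_-$ of $q_1u+\cQ\sqrt u=1$. Since
$q_1u_-<1$, the quantity $1-b\ge(1-q_1u_0)/A$ is bounded away from zero
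on $I$. Equation (\ref{con}) gives $V-n(1-z^2)\ge-bn$ and
$n\le V/(1-b)$. Also $V\le1-q_1u+C\Phi_1\le A-q_3u+C\Phi_1$. Hence, on
$I$,
\begin{align*}
\Sigma&\le Y^2-\frac{\cQ}{\sqrt{u_0}}+2q_1(V-A)+\frac{2q_3^2\,uV}{A(A-q_3u)}\\
&\le-\frac{\cQ}{\sqrt{u_0}}-2\left[q_1(q_1+1)-q_3^2\right]u+C\Phi_1\,.
\end{align*}
The square bracket is positive. A fixed small $\Phi_1$ therefore gives
$V\le2$ and a fixed $\eta>0$. Since $\Phi_0\to0$, (\ref{small}) holds.

\section{Wormholes with two flat ends}\label{sec:wh}

\subsection{Existence}

Consider a continuous path of admissible data that contains a singular
solution and a solution that is not singular. The singular and the
overshooting data are disjoint open subsets of the path. They cannot
cover it, because it is connected. \emph{So every such path contains a
Coulombian solution.}

Since $q_1>-1$, there is an interval of numbers $\tau$ with
$\max(2q_1,0)<\tau<2(1+q_1)$. For each of them take the path
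\begin{equation}
Y_0^2=\frac{\tau}{1-u_0}\,,\qquad0<u_0<1\,.
\end{equation}
It is admissible. Indeed, $Y_0^2>2q_1$ gives $\cQ>0$, and
\[
\Sigma_0=\frac\tau2-(1+q_1)-\left(\frac1{u_0}+q_1u_0\right)<0\,.
\]
As $u_0\to0$, the solutions are singular by case (a). As $u_0\to1$, we
have $\Phi_0\to\infty$, and they are not singular by (\ref{crit}).
Different values of $\tau$ give different pairs $(u_0,Y_0)$, and hence
different wormholes. Together with Sec.~\ref{sec:asym}, this proves the
main result.

\medskip
\noindent\emph{For all couplings that satisfy (\ref{cone}) or
(\ref{face}), the model (\ref{act}) has a continuum of electrically
charged solutions of the form (\ref{metric}) that are analytic and even
on $-\infty<r<\infty$. They have $N>0$ and $Y>0$ everywhere, a throat
at $r=0$, and the asymptotic form (\ref{RN}) at both ends.}

\subsection{Radius of the throat and charge}

Other paths allow us to prescribe the radius or the charge. We state
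the results with the units restored.

\emph{If in addition $q_1\ge0$, every $Y_0>0$ in the range}
\begin{equation}\label{Yrange}
2q_1\le Y_0^2<2q_1+6|\alpha|+4\sqrt{2|\alpha|(|\alpha|+q_1)}
\end{equation}
\emph{is the throat radius of such a wormhole.} To see this, fix $Y_0$
and let $u_0$ run over $(0,\infty)$. The lower bound ensures $\cQ>0$.
For $u_0\ge1$ the condition $\Sigma_0<0$ is automatic. For $u_0<1$ it
reads
\[
\frac{Y_0^2}{2}<-q_1+\frac1{u_0}+\frac{2(1+q_1)}{1-u_0}\,,
\]
and minimizing the right-hand side gives the upper bound in
(\ref{Yrange}). Case (a) applies as $u_0\to0$, and (\ref{crit}) fails
as $u_0\to\infty$.

\emph{If in addition $q_3\ge0$, every charge with}
\begin{equation}\label{Qrange}
0<\kappa Q^2<\kappa Q_c^2\equiv
4|\alpha|\min_{0<y<1}\frac{(1+q_1y^2/|\alpha|)^2}{y(1-y)^2}
\end{equation}
\emph{is carried by such a wormhole.} Here $\kappa Q_c^2>27|\alpha|$.
To prove this, fix $\cQ$ and follow the path
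$Y_0^2=2q_1+2\cQ/\sqrt{u_0}-2/u_0$, with $u_-<u_0<\infty$. On it
\[
u_0\Sigma_0=\cQ\sqrt{u_0}\,(1-u_0)-2(1+q_1u_0^2)\,,
\]
which is negative throughout if (\ref{Qrange}) holds. Case (b) applies
as $u_0\to u_-$, and (\ref{crit}) fails as $u_0\to\infty$.

As an illustration, take $(q_1,q_2,q_3)=(q,-2q,0)$ with $q>0$. This
couples the Ricci tensor to the Maxwell stress-energy tensor. There is
then a wormhole for every radius with $2q\le Y_0^2<16q$, and one for
every charge with $0<\kappa Q^2<32q$. The pure Riemann coupling
$q_1=q_2=0$, $q_3<0$ falls under (\ref{face}). It has a wormhole for
every radius with $0<Y_0^2<(6+4\sqrt2)|q_3|$.

\subsection{Mass and field profile}

By (\ref{con}) and (\ref{RN}), $W=2M/\rho+O(\rho^{-2})$. Hence
$K\to2M$. Since $K(0)=0$, Eq.~(\ref{K}) gives the exact formula
\begin{equation}\label{mass}
M=\frac\kappa2\int_0^\infty E^2Y^2\,dr>0\,.
\end{equation}
Both ends have this mass. The field $E$ never changes sign, so one end
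sees the charge $Q$ and the other sees $-Q$.

\emph{For $0\le q_3\le|\alpha|$, the field $E$ strictly decreases and
the radius $Y$ strictly increases on $r>0$.} In particular, there is
only one throat. Suppose, to the contrary, that $u$ has a local minimum
$u_1$. By analyticity and $u\to0$, we then have $u>u_1$ until $u$
returns to the value $u_1$. Let the subscript $1$ denote values at
$u=u_1$, regard $V$ as a function of $(\Phi,u)$, and set
\[
B=W+(1-b_1)P-G_1V(\Phi,u_1)\,.
\]
By (\ref{con}), $B=-cz^2P$ whenever $u=u_1$. So $B=0$ at the minimum
and $B\le0$ at the return. Between these points, (\ref{Wdot}) and
(\ref{Pdot}) give
\[
\dot B=\Phi\left(\frac{Gu}{A}-\frac{G_1u_1}{A_1}\right)
+W(cz^2+b-b_1)+2(1-b_1)cz^2P>0\,.
\]
Here we used that $b_1<1$, that $b$ is nondecreasing in $u$, and that
$G$ increases with $u$, since $d\ln G/dw=q_1-q_3/A>0$. This is a
contradiction. Thus $u$ decreases and $Y^2=\Phi/A$ increases.

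\subsection{Horizons and singularities}

The function $N$ is continuous and positive, and it tends to $1$ at
both ends. It therefore lies between two positive constants, and there
are no horizons. The radius $Y$ has a positive minimum, and the
curvature components (\ref{curv}) are bounded.

Along a geodesic with energy $\mathcal E$, angular momentum
$\mathcal L$ and affine parameter $s$,
\[
\frac{dt}{ds}=\frac{\mathcal E}{N}\,,\qquad
\left(\frac{dr}{ds}\right)^2=\mathcal E^2-N\left(\epsilon+\frac{\mathcal L^2}{Y^2}\right),
\qquad\epsilon=0,\pm1\,.
\]
Both derivatives are bounded, as is the angular velocity
$\mathcal L/Y^2$. So the spacetime is geodesically complete. Radial
light rays, and radial observers with $\mathcal E^2>\sup N$, pass from
either end to the other.

\subsection{Comparisons}

The wormhole of \cite{BLZ} requires two relations between the
couplings and has a horizon. Its function $A$, which multiplies the
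curvature of the $(t,r)$ plane in the reduced action, changes sign and
tends to $-1$ at the de Sitter end. The present wormholes exist on an
open set of couplings, have no horizon, and have $A>1$ everywhere.
They share their two flat ends with the magnetic solution of
\cite{BaSuZa}. They cannot be obtained from it by a duality rotation,
since the nonminimal terms break that symmetry. They do not conflict
with \cite{KMY}, because the couplings are treated exactly here.

Combining existence with (\ref{nogo}) gives a sharp criterion in two
cases. First, let $q_3=0$ and $q_1+q_2\le0$. Then electric wormholes
with two flat ends exist if and only if
\begin{equation}
q_1+q_2<0<3q_1+q_2\,.
\end{equation}
The two edges of this wedge lie on the integrable lines
$q_1+q_2=0$ of \cite{BBL08} and $3q_1+q_2=0$ of \cite{BLZ}. Second, let
$\alpha<0\le q_1$, and suppose that $k$ has no zero for $u\ge0$, so
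that the radial equations are regular at every field strength. Then
such wormholes exist if and only if $k>0$.

\section{Conclusions}\label{sec:concl}

We have proved that the nonminimal Einstein-Maxwell model has
traversable electric wormholes with two asymptotically flat ends
throughout the cone (\ref{cone}) and in the boundary case (\ref{face}).
They have the following features: {\it (i)} they are analytic,
geodesically complete and free of horizons; {\it (ii)} their mouths
carry opposite charges and the same positive mass (\ref{mass}), with no
charged matter present; {\it (iii)} for $q_1\ge0$ they realize every
throat radius in (\ref{Yrange}), and for $q_3\ge0$ every charge in
(\ref{Qrange}). For the couplings (\ref{nogo}) no such wormhole
exists, with or without mirror symmetry.

Several questions remain open. We have not shown that the wormhole
with a given charge is unique, nor have we treated the couplings outside
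(\ref{cone}), (\ref{face}) and (\ref{nogo}). Stability has not been
studied and should not be presumed. The condition $k>0$, which any
wormhole with two flat ends must meet somewhere, gives the right-hand
side of (\ref{null}) the sign that a phantom scalar field would
produce. A linear perturbation analysis is the natural next step.

\end{document}
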